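# Exactness and accuracy of directional tests for high-dimensional normal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directional $p$-value for comparing several $p$-variate normal samples is known to be exactly uniform when the concentration matrices are unrestricted and every sample has at least $p+2$ observations. We determine what happens under linear restrictions on the concentration matrices. For the same sample sizes, the tests of equal covariance matrices and of equal distributions in a graphical model are exact if and only if the graph is chordal. For a general linear parameter of interest, the test is exact at all its values if and only if the parameter involves no incomplete prime component of the graph. For arbitrary linear restrictions and linear hypotheses, the error of the directional $p$-value is at most a constant times $(p^2/n)^{3/2}$, for every data set. An example shows that neither this rate nor the resulting condition $p=o(n^{1/2})$ can be improved in general.

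## 1. Introduction

A directional test measures departure from a hypothesis along the line joining the observed sufficient statistic to its fitted null value. The idea is due to Fraser and Massam [10] and Skovgaard [21]. Davison, Fraser, Reid and Sartori [7] reduced the computation to one-dimensional integrals of a saddlepoint density.

Huang, Di Caterina and Sartori [13] proved that the resulting $p$-value is exactly uniform for several hypotheses on unrestricted normal models. Their main theorems cover equality of $k$ covariance matrices and of $k$ distributions, with sample sizes $n_i\ge p+2$. They later treated one-way MANOVA [14]. Di Caterina, Reid and Sartori [9] proved exactness for the removal of edges from a chordal graph, and observed high accuracy in simulations for a non-chordal one.

All these results are sufficient conditions. They do not say whether exactness can hold for non-chordal graphs, or how large $p$ may be when it fails. For densities, the univariate families with exact saddlepoint approximations are known [5]. Roverato's formula for $G$-Wishart constants [19], which is a related approximation, fails for the four-cycle [23]. Chordality is also known to characterize graphs with a rational maximum likelihood estimate [1].

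On accuracy, Tang and Reid [22] and Katsevich [15] bounded the error of saddlepoint densities in growing dimension $q$. The stronger general bound, in [15], requires $q^2/n\to0$. As $q$ can be of order $p^2$ here, this means $p=o(n^{1/4})$.

We answer both questions. Theorem 1 extends the main theorems of [13] to all graphs and makes them an equivalence. Theorem 2 treats all linear hypotheses, and gives exact tests in non-chordal graphs with $p$ possibly much larger than $n$. Theorems 3 and 4 give the optimal error bound over all linear concentration models.

The sufficiency arguments follow [9, 13] and use known factorizations [8, 19, 20]. The converses and the error bounds are the new part. They borrow the localization argument of Atiyah, Bott and Gårding [2], stress matrices from rigidity theory (see [4]), a graph operation of Kelmans [16], and the Brascamp–Lieb inequality [6], which is also used in [15].

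## 2. Background

### 2.1 Notation

For symmetric matrices put $\langle A,B\rangle=\operatorname{tr}(AB)$. We write $\|A\|$ for the Frobenius norm and $|A|$ for the determinant. Let $\mathcal L$ be a linear space of symmetric $p\times p$ matrices containing a positive definite matrix, and let $\pi$ be the orthogonal projection onto it.

For $i\in\{1,\dots,k\}$, the rows $y_{i1},\dots,y_{in_i}$ of $y_i$ are independent $N_p(\mu_i,\Lambda_i^{-1})$ with $\Lambda_i\in\mathcal L$. The canonical parameter and sufficient statistic are
$$\varphi=(\xi_i,\Lambda_i)_{i\le k},\quad \xi_i=\Lambda_i\mu_i,\qquad u=\{n_i\bar y_i,\,-\tfrac12\pi(y_i^Ty_i)\}_{i\le k}.$$
Put $A_i=y_i^Ty_i-n_i\bar y_i\bar y_i^T$, $s_i=\pi(A_i)$ and $m_i=n_i-1$.

Let $\mathcal C$ be the image under $\pi$ of the positive definite cone. By duality, $s\in\mathcal L$ lies in $\mathcal C$ if and only if $\langle s,B\rangle>0$ for every nonzero positive semidefinite $B\in\mathcal L$. For $s\in\mathcal C$, let $\hat\Sigma(s)$ be the positive definite matrix of largest determinant with projection $s$. It is characterized by $\hat\Sigma(s)^{-1}\in\mathcal L$. The maximum likelihood estimate $\hat\varphi(u)$ exists on the open convex set $\mathcal U=\{u:s_i\in\mathcal C\text{ for all }i\}$.

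If $A\sim W_p(m,\Lambda^{-1})$, write the density of $\pi(A)$ as $|\Lambda|^{m/2}e^{-\langle\Lambda,s\rangle/2}h_m(s)$. Its saddlepoint approximation replaces $h_m$, up to a constant, by
$$\hat h_m(s)=|\hat\Sigma(s)|^{m/2}J_{\mathcal L}\{\hat\Sigma(s)\}^{-1/2},$$
where $J_{\mathcal L}(\Sigma)$ is the determinant of the form $B\mapsto\operatorname{tr}(\Sigma B\Sigma B)$ on $\mathcal L$.

Since $\bar y_i$ and $A_i$ are independent, the density of $u$ is $f(u;\varphi)\propto e^{\varphi^Tu}\prod_ih_{m_i}(s_i)$. The information determinant of group $i$ is proportional to $|\Sigma|J_{\mathcal L}(\Sigma)$, so the saddlepoint density $\hat f$ has the same form with $\hat h$ in place of $h$. After fixing constants,
$$f=\rho\hat f,\qquad \rho(u)=\prod_i r_{m_i}(s_i),\qquad r_m=h_m/\hat h_m. \tag{2.1}$$

If $\mathcal L\subset\tilde{\mathcal L}$ and tildes refer to the larger model, then
$$h_m(s)=\int\tilde h_m(s+Y)\,dY,\qquad \hat h_m(s)=\hat{\tilde h}_m(s+\hat Y)\,|H|^{-1/2}. \tag{2.2}$$
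Here $Y$ ranges over $\tilde{\mathcal L}\cap\mathcal L^\perp$, the point $\hat Y$ maximizes $\log|\hat{\tilde\Sigma}(s+Y)|$, and $H$ is the negative Hessian there. The first identity is marginalization. The second is Jacobi's identity for complementary minors, because the negative Hessian of $\log|\hat\Sigma(\cdot)|$ is the inverse of the form defining $J_{\mathcal L}$.

### 2.2 Directional tests for linear hypotheses

Let $M$ be a linear map onto $\mathbb R^d$. Consider $H_\psi:M\varphi=\psi$, where $\psi$ is attained in the model. Put $\mathcal T=\operatorname{range}(M^T)$, and call the sets $F=(u+\mathcal T)\cap\mathcal U$ *fibres*. Conditioning on the fibre eliminates the nuisance parameter.

Each fibre has exactly one point $u_\psi$ with $M\hat\varphi(u_\psi)=\psi$. Moreover, $u\mapsto\{F,M\hat\varphi(u)\}$ is a diffeomorphism onto a product set [3, Theorem 8.4]. With $u(t)=u_\psi+t(u-u_\psi)$, the directional $p$-value is
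$$p(\psi)=\frac{\int_1^{t_{\sup}}t^{d-1}\hat f\{u(t);\varphi\}\,dt}{\int_0^{t_{\sup}}t^{d-1}\hat f\{u(t);\varphi\}\,dt}. \tag{2.3}$$
Here $t_{\sup}=\sup\{t:u(t)\in\mathcal U\}$, and the ratio is the same for all $\varphi$ satisfying $H_\psi$.

Let $p^*(\psi)$ be (2.3) with $f$ in place of $\hat f$. It is the exact conditional tail probability given the fibre and the direction, so it is uniform under $H_\psi$.

### 2.3 Graphical models

For a graph $G$ on $p$ vertices, $\mathcal L_G$ is the space of symmetric matrices vanishing at the non-edges. A *hole* is a chordless cycle of length at least four, and $G$ is *chordal* if it has none. We write $\omega(G)$ for the largest clique size and $N[v]$ for $v$ together with its neighbours.

A graph is *prime* if no complete set of vertices, possibly empty, disconnects it. The *prime components* of $G$ are its maximal prime induced subgraphs. They can be listed, starting from any one, so that each meets the union of its predecessors in a complete set, which lies in one predecessor and is a separator [18]. The graph is chordal if and only if all its prime components are complete.

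We shall use the following observation twice.

**(H)** Let $P$ be prime, let $w$ be a vertex with $N[w]\ne P$, and let $U$ be a connected component of $P-N[w]$. The set $\partial U$ of outside neighbours of $U$ consists of neighbours of $w$ and separates $U$ from $w$, so it is not complete. Any two non-adjacent vertices of $\partial U$, together with $w$ and a shortest path joining them through $U$, form a hole.

## 3. Exactness of the directional test

### 3.1 Testing equality in $k$ independent groups

For $k\ge2$, the hypotheses of the main theorems of [13] are
$$\text{(I)}\ \ \Lambda_1=\dots=\Lambda_k,\qquad\qquad\text{(II)}\ \ \mu_1=\dots=\mu_k,\ \ \Lambda_1=\dots=\Lambda_k.$$
Both are linear in $\varphi$.

**Theorem 1.** *Let $\mathcal L=\mathcal L_G$, and consider either (I) or (II).*

*(i) If $G$ is chordal and all $n_i\ge\omega(G)+1$, the directional $p$-value is exactly uniform under every parameter value satisfying the hypothesis.*

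*(ii) If $G$ is not chordal and all $n_i\ge p+2$, there is a parameter value satisfying the hypothesis under which the directional $p$-value is not uniform.*

The proof is in Appendix A.1. The sample size in (i) is the smallest possible, since otherwise the maximum likelihood estimate does not exist. For the complete graph, (i) gives Theorems 1 and 2 of [13] with $n_i\ge p+1$. Part (ii) concerns the unconditional distribution, so errors in different directions cannot cancel.

### 3.2 Testing a general linear hypothesis

Assume that, for every group $i$ and every prime component $P$,
$$n_i\ge|P|+1\ \text{ if $P$ is complete},\qquad n_i\ge|P|+2\ \text{ otherwise}. \tag{3.1}$$

**Theorem 2.** *Let $\mathcal L=\mathcal L_G$ and assume (3.1). The following are equivalent.*

*(a) $M\varphi$ does not depend on any $\xi_{i,v}$ or $\Lambda_{i,vw}$ with $v$ and $w$, possibly equal, in a common incomplete prime component.*

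*(b) For some $\psi$, $p(\psi)=p^*(\psi)$ almost surely.*

*(c) For every $\psi$, $p(\psi)$ is uniform under every parameter value satisfying $H_\psi$.*

The proof is in Appendix A.2. In particular, the test for removing a set of edges gives the exact conditional probability if and only if none of these edges lies in an incomplete prime component. This contains the exactness theorem of [9] and its converse. Condition (3.1) places no bound on $p$.

## 4. Accuracy of the directional test

The space $\mathcal L$ is now arbitrary.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $\mathcal L$, every linear hypothesis, all $n_i\ge p+2$ and all $u\in\mathcal U$ with $u\ne u_\psi$,*
$$|p(\psi)-p^*(\psi)|\le C\Delta,\qquad \Delta=\Big\{\sum_{i=1}^k(p^2/n_i)^3\Big\}^{1/2}.$$
*Hence $\sup_x|\Pr\{p(\psi)\le x\}-x|\le C\Delta$ under $H_\psi$.*

The bound involves neither $d$ nor the conditioning of the $\Lambda_i$. For fixed $p$ and $k$ it has the classical order $n^{-3/2}$.

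To see that it is optimal, take $k=1$ and $p=2b+2$. Let $\tilde{\mathcal L}$ consist of the block-diagonal matrices with two scalar blocks, then one unrestricted $b\times b$ block, then $b$ scalar blocks. Put
$$Y=\operatorname{diag}(1,-1,b^{-1/2}I_b,-b^{-1/2}I_b),\qquad \mathcal L=\tilde{\mathcal L}\cap Y^\perp.$$
We test $\Lambda_{11}+\Lambda_{22}=2$ when the true distribution is $N_p(0,I)$.

**Theorem 4.** *In this example let $n\to\infty$ and $b^2/n\to\kappa$, where $\kappa>0$ is sufficiently small. Then $p(\psi)$ has a non-uniform limiting distribution, and $\lim E|p(\psi)-p^*(\psi)|\ge c\kappa^{3/2}$ for an absolute constant $c>0$.*

The proofs are in Appendices A.3 and A.4. For fixed $k$, the condition $p^2/\min_i n_i\to0$ is thus sufficient for validity in all linear concentration models, and it cannot be weakened to $p^2=O(\min_i n_i)$. The likelihood ratio test already needs the same condition in the unrestricted model [11].

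## 5. Properties of the saddlepoint ratio

The theorems rest on five lemmas, proved in Appendices A.5–A.9.

**Lemma 1.** *(a) Let $m\ge p+1$, $a=(m-p-1)/2$ and $V_s=\hat\Sigma(s)^{-1/2}\mathcal L^\perp\hat\Sigma(s)^{-1/2}$. Then*
$$r_m(s)\propto\int_{\{X\in V_s:\ I+X\succ0\}}|I+X|^a\,dX. \tag{5.1}$$
*This function is continuous, bounded and bounded away from zero. Also, $\hat h_m$ is bounded on bounded sets, locally uniformly in $\mathcal L$.*

*(b) For $\mathcal L_G$, we have $s\in\mathcal C$ if and only if the restriction $s_P$ to each prime component lies in the corresponding cone. Under (3.1), $r_m(s)\propto\prod_Pr^P_m(s_P)$, where the product is over the incomplete prime components.*

In all our theorems, therefore, $\rho$ is continuous and lies between two positive constants. Write $\hat E_{F,\psi}$ for expectation under $\hat f$ normalized on the fibre $F$.

**Lemma 2.** *If $p(\psi)$ is uniform under every parameter value satisfying $H_\psi$, then for almost every fibre $F$ and all $x\in(0,1]$,*
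$$\hat E_{F,\psi}\{\rho\mid p(\psi)\ge1-x\}=\hat E_{F,\psi}\,\rho=\rho(u_\psi). \tag{5.2}$$

Call $\zeta\in\mathcal L$ an *interior stress* if no nonzero positive semidefinite element of $\mathcal L$ has its range inside the range of $\zeta$. In that case the projector $\Gamma$ onto $\ker\zeta$ satisfies $\zeta\Gamma=0$ and, by duality, $\pi(\Gamma)\in\mathcal C$.

**Lemma 3.** *If $P$ is prime and incomplete, the interior stresses span $\mathcal L_P$.*

**Lemma 4.** *Let $P$ consist of non-adjacent vertices $1,2$, both joined to all vertices of a chordal graph $W$. Let $\nu_w$ be the number of other vertices of $W$ not adjacent to $w$, and let $\alpha=(m-|P|-1)/2\ge0$. If $s$ has unit diagonal and off-diagonal entries of modulus at most $\delta$, then, as $\delta\to0$,*
$$\log\frac{r^P_m(s)}{r^P_m(I)}=-\gamma\Big\{\sum_{w\in W}\nu_w(s_{1w}^2+s_{2w}^2)+o(\delta^2)\Big\},$$
*where $\gamma=1/(4\alpha)$ if $\alpha>0$, and $\gamma=\frac12\log(1/\delta)$ if $\alpha=0$.*

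For $\dot s\in\mathcal L$, let $\partial$ denote the derivative at $s$ in the direction $\dot s$, and put $\|\dot s\|_s^2=-\partial^2\log|\hat\Sigma(s)|$.

**Lemma 5.** *There are absolute constants $C_0,C_1$ such that, if $a=(m-p-1)/2\ge C_0p^2$, then for every $\mathcal L$, $s\in\mathcal C$ and $\dot s\in\mathcal L$,*
$$-\partial^2\log h_m\ge\tfrac a2\|\dot s\|_s^2,\qquad|\partial\log r_m|\le C_1\frac{p^3}{a}\|\dot s\|_s.$$

## 6. Discussion

In graphical models, the exactness found in [9, 13] ends precisely at the incomplete prime components. Beyond that point the test remains valid when $p=o(n^{1/2})$. For linear hypotheses, this settles the question raised in the discussion of [13] about the growth of $p$ allowed without exactness.

Some questions are not resolved here. The converses are proved only under the stated sample sizes, although the estimate may exist for smaller ones. Apart from (I) and (II), we do not show that unconditional uniformity at a single value of $\psi$ forces condition (a). We also do not classify the non-graphical spaces $\mathcal L$ with exact tests. Finally, the example in Theorem 4 is not graphical and has $d=1$, so particular graphs or hypotheses may allow larger $p$.

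## Appendix

### A.1 Proof of Theorem 1

Part (i) follows from Theorem 2, since a chordal graph has no incomplete prime component. For (ii), call $\mathcal L$ *exact* if the $p$-value is uniform under all null parameter values. Suppose that $\mathcal L_G$ is exact and $G$ is not chordal.

*Step 1: exactness passes to limits.* Under (I) or (II) the fibres are bounded, and $\varphi^Tu$ is constant on each of them. The integrand in (2.3) is therefore proportional to $t^{d-1}\prod_i\hat h_{m_i}\{\pi B_i(t)\}$. For (I), with $n=\sum n_i$,
$$B_i(t)=(1-t)(n_i/n)\textstyle\sum_lA_l+tA_i.$$
For (II), replace $\sum_lA_l$ by the centred cross-product matrix of the pooled data, and add $t(1-t)n_i(\bar y_i-\bar y)(\bar y_i-\bar y)^T$.

These matrices do not depend on $\mathcal L$. The limit $t_{\sup}$ varies continuously, by convexity, and the integrand is bounded by Lemma 1(a). Hence the $p$-value is continuous in $\mathcal L$ and in the data, away from $u=u_\psi$. The law of the data is continuous in total variation in the parameters. So a limit of exact spaces is exact, provided that it contains a positive definite matrix. The same continuity extends (5.2) to every fibre.

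*Step 2: compression.* Exactness is invariant under linear changes of the $p$ variables. For an edge $vw$, substitute $y_w=y_v+\varepsilon y_w'$ and regard $\mathcal L_G$ as a space of quadratic forms.

The forms in $y_v,y_w$ alone span all forms in $y_v,y'_w$. For a common neighbour $j$, the forms $y_vy_j,y_wy_j$ span the same space as $y_vy_j,y_w'y_j$. For a neighbour $j$ of $w$ outside $N[v]$, we have $y_wy_j\to y_vy_j$ as $\varepsilon\to0$. The limit is therefore $\mathcal L_{G'}$, where $G'$ is obtained by moving these last edges from $w$ to $v$. We call $G'$ the *compression* of $vw$; this is Kelmans' operation. By Step 1, $\mathcal L_{G'}$ is exact.

Call $vw$ *nested* if one of $N[v],N[w]$ contains the other. Compressing a non-nested edge strictly increases the sum of squared degrees. After finitely many compressions we may thus assume that $G$ is not chordal, while the compression of every non-nested edge is chordal. Each incomplete prime component $P$ of $G$ inherits the latter property.

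*Step 3: the structure of $P$.* Edges of a hole are not nested. Compressing an edge of a hole of length at least five leaves a hole, so all holes of $P$ have length four. Each is determined by its two diagonals, that is, its two non-adjacent pairs.

A hole survives the compression of an edge disjoint from it. So every edge of a hole meets every other hole, and any two holes share a diagonal. A pairwise intersecting family of two-element sets has a common element or is a triangle. Thus either all holes share a diagonal, or there are three diagonals $\{v,v'\},\{w,w'\},\{x,x'\}$, any two of which form a hole. In the second case the compression of $vw$ contains the hole $w,x,v',x'$, which is impossible.

Hence all holes contain a common diagonal, say $\{1,2\}$. By (H), every vertex lies on a hole or is adjacent to all others. So $1$ and $2$ are joined to all vertices of $W=P-\{1,2\}$. The graph $W$ has no hole and is not complete. Lemma 4 applies to $P$, and some $\nu_w$ is positive.

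*Step 4: the contradiction.* Take the fibre $F$ on which $u_\psi$ has $\bar y_i=0$ and $s_i=n_iI$. The ratio $r_m^P$ is invariant under rescaling of the variables. By Lemmas 1(b) and 4, uniformly over unit vectors $e\in\mathcal T$,
$$\rho(u_\psi+te)/\rho(u_\psi)-1=-\eta(t)\{Q(e)+o(1)\}\qquad(t\to0).$$
Here $\eta(t)=t^2$, or $t^2\log(1/t)$ if $\alpha=0$ for some group and component, and $Q$ is a positive semidefinite quadratic form. It is nonzero, because $\mathcal T$ contains a direction that changes any given entry of any given $s_i$.

The normalizing integrals along unit-speed rays lie between two positive constants. The set $\{p(\psi)\ge1-x\}$ therefore lies between two balls about $u_\psi$ with radii of order $x^{1/d}$. It follows that $\hat E_{F,\psi}\{\rho\mid p(\psi)\ge1-x\}<\rho(u_\psi)$ for small $x$, contradicting (5.2). ∎

### A.2 Proof of Theorem 2

*(a) implies (b).* Under (a), the coordinates of $u$ supported on an incomplete prime component $P$ are constant on fibres. These coordinates determine each $(s_i)_P$. By Lemma 1(b), $\rho$ is constant on fibres, and it cancels in (2.3).

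*(b) implies (c).* If $p(\psi)=p^*(\psi)$ almost surely, then $\rho$ is constant on almost every ray from $u_\psi$. By continuity it is constant on every fibre. Hence $p=p^*$ for every value of $\psi$.

*(c) implies (a).* We show that (c) makes $f$ smooth along fibres, whereas interior stresses produce singularities.

*Step 1: smoothness.* By Lemma 2, Fubini's theorem and the diffeomorphism of Section 2.2, for almost every fibre $F$,
$$\rho(u)=\hat E_{F,M\hat\varphi(u)}\,\rho\qquad(u\in F).$$
This holds for all $u\in F$, since both sides are continuous along $F$.

The right side is a mean in an exponential family with canonical parameter $M\hat\varphi(u)$, which is smooth in $u$. Its derivatives in that parameter are joint cumulants of the bounded variable $\rho$ and coordinates on $F$. The normalizing constant is bounded below for $u$ in a compact set $K\subset\mathcal U$. So, for $e\in\mathcal T$, $N\ge1$ and almost all $u\in K$,
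$$|\partial_e^N\rho(u)|\le C_{N,K}\int_{(u+\mathcal T)\cap\mathcal U}(1+\|w\|)^N\sup_{u'\in K}f\{w;\hat\varphi(u')\}\,dw.$$
The integrand is integrable over $\mathcal U$, as $\hat\varphi(K)$ is a compact subset of the open parameter space. Thus $\partial_e^N\rho$ is locally integrable.

Now $f=\rho\hat f$ with $\hat f$ smooth. If $M\theta\ne0$, choose $e\in\mathcal T$ with $\theta^Te\neq0$ and integrate by parts along $e$. For every $\chi\in C_c^\infty(\mathcal U)$ and every $N$,
$$E\{\chi(u)e^{\mathrm i\lambda\theta^Tu}\}=O(\lambda^{-N})\qquad(\lambda\to\infty). \tag{A.1}$$

*Step 2: singularities.* Fix a group $i$, an incomplete prime component $P$, a nonzero interior stress $\zeta\in\mathcal L_P$ padded with zeros, and $\mu\in\mathbb R^p$. Let $\theta$ equal $(\zeta\mu,\zeta)$ in group $i$ and zero elsewhere. Then
$$\theta^Tu(y)=-\tfrac12\sum_j(y_{ij}-\mu)^T\zeta(y_{ij}-\mu)+\text{constant}.$$

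This function has a critical point $y^0$ with $u(y^0)\in\mathcal U$. To construct it, give the columns of $y_i$ in $P$ the means $\mu_P$ and the centred cross-product matrix $\Gamma$, the projector onto the kernel of $\zeta$ in $\mathbb R^P$. Then $\zeta(y_{ij}-\mu)=0$ for all $j$, and $(s_i)_P$ has a positive definite completion. In particular, the centred columns in any complete subset of $P$ are linearly independent.

Add the other prime components in order, starting from $P$. By (3.1), the new columns can be chosen so that the centred columns of each new component are independent. Choose the other groups generically. Lemma 1(b) gives $u(y^0)\in\mathcal U$.

Take $\chi\ge0$ with $\chi\{u(y^0)\}>0$, and write the expectation in (A.1) as an integral over $y$. The amplitude is smooth, nonnegative and compactly supported. Its integral over the critical affine subspace is positive. By stationary phase for a quadratic form [12, Section 7.7], the modulus of the integral is asymptotic to $c\lambda^{-n_i\operatorname{rank}(\zeta)/2}$ with $c>0$.

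So (A.1) fails, and $M\theta=0$. By Lemma 3, the vectors $(\zeta\mu,\zeta)$ span all pairs $(\xi_i,\Lambda_i)$ supported on $P$. This is (a). ∎

### A.3 Proof of Theorem 3

Put $a_i=(n_i-p-2)/2$. We may assume that all $a_i\ge C_0p^2$, since otherwise the bound is trivial for large $C$.

On the observed ray, let $g=e^{-U}$ be the probability density proportional to $t^{d-1}f\{u(t);\varphi\}$, and put $\ell(t)=\log\rho\{u(t)\}$. Along the ray, $\ddot s_i=-2n_i\pi(\dot{\bar y}_i\dot{\bar y}_i^T)$. By (2.2) with the unrestricted model, $h_m(\pi\Sigma)$ is increasing in $\Sigma$ for the positive semidefinite order. The terms in $\ddot s_i$ therefore contribute nonnegatively to $U''$, as does $t^{d-1}$. Lemma 5 and the Cauchy–Schwarz inequality give
$$U''\ge\sum_i\frac{a_i}2\|\dot s_i\|_{s_i}^2,\qquad \ell'^2\le\epsilon^2U'',\qquad\epsilon^2=2C_1^2\sum_i\frac{p^6}{a_i^3}. \tag{A.2}$$

The Brascamp–Lieb inequality [6] states that $\operatorname{var}\phi\le E\{\nabla\phi^T(\nabla^2U)^{-1}\nabla\phi\}$ under a density $e^{-U}$ with $U$ strictly convex on a convex domain. Here $U''>0$, because some $\dot s_i$ or some $\dot{\bar y}_i$ is nonzero. Taking $\phi=e^{-\ell/2}$ gives
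$$(E_ge^{-\ell/2})^2\ge(1-\epsilon^2/4)E_ge^{-\ell}.$$
The saddlepoint density on the ray is $\hat g=ge^{-\ell}/E_ge^{-\ell}$, so $\{\int(g\hat g)^{1/2}\}^2\ge1-\epsilon^2/4$. The total variation distance between $g$ and $\hat g$ is thus at most $\epsilon/2$. Since $p^*(\psi)$ and $p(\psi)$ are their probabilities of $t>1$, the result follows. ∎

### A.4 Proof of Theorem 4

Let $S$ be the projection of $A_1/n$ onto $\tilde{\mathcal L}$, and let a subscript $B$ denote the unrestricted block. A fibre is traced by moving $S$ in the direction $\operatorname{diag}(1,1,0,\dots,0)$. Use the coordinates $t=(S_{11}+S_{22}-2)/2$ and $z=n^{1/2}t$, and put $\beta=\kappa^{3/2}/16$.

*Step 1: the exact law.* The fibre is a function of $\bar y$, $S_{11}-S_{22}$ and the other blocks of $S$. The standardized pair $S_{11}\pm S_{22}$ converges in total variation to two independent normals, and is independent of the remaining variables. So the conditional law of $z$ given the fibre converges to $N(0,1)$ in total variation, in probability.

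*Step 2: the saddlepoint law.* The estimates below hold in probability, uniformly for bounded $z$. The fitted covariance matrix is $\Sigma=S+\tau Y$, where $\tau$ solves $\operatorname{tr}(\Sigma^{-1}Y)=0$.

We have $\|S-I\|_{\rm op}\to0$ and $\|Y\|^2=4$. The inverse Wishart moments are $E\operatorname{tr}S_B^{-1}=nb/(n-b-2)$ and $\operatorname{var}\operatorname{tr}S_B^{-1}=O(b/n)$. Together with their scalar versions, they give $\operatorname{tr}(S^{-1}Y)=b^{3/2}/n+O_p(n^{-1/2})$. Hence
$$\tau=\{1+o_p(1)\}\,b^{3/2}/(4n),\qquad n^{1/2}\tau^2\to\beta.$$
Since $\Sigma_{11},\Sigma_{22}=1+t\pm\tau+O_p(n^{-1/2})$ and their sum is $2+2t$,
$$\Sigma_{11}^{-1}+\Sigma_{22}^{-1}=2-2t+2\tau^2+o_p(n^{-1/2}),\qquad\frac{d\tau}{dt}=\frac{\Sigma_{22}^{-2}-\Sigma_{11}^{-2}}{\operatorname{tr}\{(\Sigma^{-1}Y)^2\}}=\tau\{1+o_p(1)\}.$$
The first relation shows that $u_\psi$ is located at $z=\beta+o_p(1)$.

By (2.2), up to a constant,
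$$\log\hat f=-nt+\tfrac{n-3}2\log|\Sigma|-\tfrac{b-1}2\log|\Sigma_B|-\tfrac12\log\operatorname{tr}\{(\Sigma^{-1}Y)^2\}.$$
The derivative in $t$ of the first two terms is $-nt+n\tau^2+o_p(n^{1/2})$. That of the third is $-\frac12b^{3/2}\tau\{1+o_p(1)\}=-2n\tau^2+o_p(n^{1/2})$, and that of the last is $O_p(1)$. Therefore $d\log\hat f/dz\to-z-\beta$.

For the tails, let $g$ and $\hat g$ now be the two densities on the whole fibre. Then (A.2) holds with $\epsilon\le1/2$ for small $\kappa$. The Brascamp–Lieb inequality for $e^{-\ell}$ gives $E_g(\hat g/g)^2\le4/3$, so tightness passes from $g$ to $\hat g$. The saddlepoint law thus converges to $N(-\beta,1)$.

*Step 3: the limit.* Let $Z\sim N(0,1)$, with density $\phi$, distribution function $\Phi$ and $\bar\Phi=1-\Phi$. The pair $\{p(\psi),p^*(\psi)\}$ converges in law to
$$\Big\{\frac{\Phi(Z+\beta)}{\Phi(2\beta)},\frac{\Phi(Z)}{\Phi(\beta)}\Big\}\ \text{ if }Z<\beta,\qquad\Big\{\frac{\bar\Phi(Z+\beta)}{\bar\Phi(2\beta)},\frac{\bar\Phi(Z)}{\bar\Phi(\beta)}\Big\}\ \text{ if }Z>\beta.$$
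The first coordinate has density $\phi(\beta)/\phi(2\beta)=e^{3\beta^2/2}\neq1$ at the point $1$, so it is not uniform. For $Z\in[-2,-1]$, the difference of the coordinates vanishes at $\beta=0$, and its derivative in $\beta$ there is $2\phi(Z)-4\phi(0)\Phi(Z)>0$. This gives the lower bound. ∎

### A.5 Proof of Lemma 1

(a) Apply (2.2) with the unrestricted model, for which both $h_m$ and $\hat h_m$ are proportional to $|\Sigma|^a$. This gives
$$h_m(s)\propto\int_{\{Y\in\mathcal L^\perp:\ \hat\Sigma+Y\succ0\}}|\hat\Sigma+Y|^a\,dY,\qquad\hat h_m(s)=|\hat\Sigma|^aJ_{\mathcal L^\perp}(\hat\Sigma^{-1})^{-1/2}. \tag{A.3}$$
The substitution $Y=\hat\Sigma^{1/2}X\hat\Sigma^{1/2}$ yields (5.1).

Elements of $V_s$ have trace zero, because $\hat\Sigma^{-1}\in\mathcal L$. Hence the integrand in (5.1) is at most one. Its domain is convex, contains the open unit ball of $V_s$, and lies in the ball of radius $p$. Continuity and both bounds follow. If $s$ is bounded, so is $\hat\Sigma$, and (A.3) bounds $\hat h_m$.

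(b) Suppose that the vertex set is $A\cup B$, where $Q=A\cap B$ is complete and separates the two parts. By [17, Proposition 5.6], $\hat\Sigma(s)$ exists if and only if the two restricted fits exist. It then has them as margins, and $|\hat\Sigma|=|\hat\Sigma_A||\hat\Sigma_B|/|s_Q|$.

Given the data columns in $Q$, those in $A$ and in $B$ are independent. By rotation invariance, the conditional laws of $s_A$ and $s_B$ depend only on $s_Q$. So $s_A$ and $s_B$ are independent given $s_Q$, and $h\propto h^Ah^B/h^Q$.

Their conditional means are affine in $s_Q$. The two residuals are therefore uncorrelated with each other and with $s_Q$. As $J$ is proportional to the determinant of the covariance matrix of $s$, we get $J\propto J^AJ^B/J^Q$. Thus $r\propto r^Ar^B/r^Q$.

For a complete graph with at most $m$ vertices, $r_m$ is constant by the Wishart formula. Induction over the prime components completes the proof. ∎

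### A.6 Proof of Lemma 2

The fibre is a complete sufficient statistic under $H_\psi$. So $p(\psi)$ is conditionally uniform on almost every fibre. Under $\hat E_{F,\psi}$, it is uniform and independent of the direction, by construction. Hence, by (2.1),
$$x=\Pr\{p(\psi)\ge1-x\mid F\}=x\,\frac{\hat E_{F,\psi}\{\rho\mid p(\psi)\ge1-x\}}{\hat E_{F,\psi}\,\rho}.$$
This is the first equality. As $x\to0$, the conditioning set shrinks to $u_\psi$ on each ray, while the law of the direction is unchanged. Bounded convergence gives the second. ∎

### A.7 Proof of Lemma 3

The set of interior stresses is invariant under $\zeta\mapsto D\zeta D$ for invertible diagonal $D$. The monomials $D_{vv}D_{ww}$ are distinct, so its span is a coordinate subspace. It therefore suffices to find, for each edge $vw$ and each $v=w$, an interior stress with $\zeta_{vw}\ne0$. We use two constructions.

*Holes.* Label a hole $1,\dots,l$ cyclically, put $x=(1,2,\dots,l-2,l,l-1)$, and define
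$$\zeta=\sum_{j=1}^l\frac{(e_{j+1}-e_j)(e_{j+1}-e_j)^T}{x_{j+1}-x_j}.$$
Its entries at all vertices and edges of the hole are nonzero, and $\zeta_{22}>0>\zeta_{ll}$. It annihilates $x$ and the vector of ones.

An element of $\mathcal L_P$ with range inside that of $\zeta$ is supported on the hole and annihilates both vectors. It is then a weighted Laplacian of the cycle whose weights times $x_{j+1}-x_j$ are constant. So it is a multiple of the indefinite matrix $\zeta$, and $\zeta$ is an interior stress.

*Copying.* Let $\zeta$ be an interior stress whose row $v$ is zero. Suppose that $\zeta_{ww}\ne0$, and that $v$ is adjacent to every vertex in the support of row $w$. With $g=I+e_ve_w^T$, the matrix $\zeta'=g\zeta g^T$ lies in $\mathcal L_P$, and $\zeta'_{vv}=\zeta'_{vw}=\zeta_{ww}$.

Let $B\in\mathcal L_P$ be positive semidefinite with range inside that of $\zeta'$. Setting its row and column $v$ to zero gives such a matrix for $\zeta$, which must vanish. Vectors in the range of $\zeta'$ have equal coordinates $v$ and $w$, so $B=0$. Thus $\zeta'$ is an interior stress.

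By (H), $P$ has a hole, and every vertex either lies on a hole or is adjacent to all others. The two constructions therefore cover the diagonal entries. For an edge $vw$ there are, by symmetry, three cases.

1. The vertex $v$ has a neighbour outside $N[w]$. Take $U$ in (H) containing it, so that $v\in\partial U$. If some other vertex of $\partial U$ is not adjacent to $v$, then $vw$ lies on a hole. Otherwise (H) gives a hole through $w$, avoiding $v$, on which both neighbours of $w$ are adjacent to $v$. Copy $w$ to $v$.
2. We have $N[v]=N[w]\ne P$. Then $v\notin\partial U$, so any hole given by (H) for $w$ again allows us to copy $w$ to $v$.
3. We have $N[v]=N[w]=P$. Take any hole, copy one of its vertices to $w$, and then copy $w$ to $v$. ∎

### A.8 Proof of Lemma 4

Adding the edge $12$ makes $P$ chordal. Let $x$ be the new entry. For a complete set $K\subset W$, let $q_K(x)$ be the determinant of the Schur complement of $K$ in the block $\{1,2\}\cup K$. With $\sigma_w=s_{1w}^2+s_{2w}^2$,
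$$q_K(x)=1-x^2-\sum_{w\in K}(\sigma_w-2xs_{1w}s_{2w})+O(\delta^3).$$

Let $K$ run over the cliques of $W$, and $Q$ over its separators, with multiplicity and possibly empty. By (2.2) and the factorization in Appendix A.5,
$$r_m^P(s)\propto H^{1/2}\int\frac{g(x)}{g(\hat x)}\,dx,\qquad g=\frac{\prod_Kq_K^{(m-|K|-3)/2}}{\prod_Qq_Q^{(m-|Q|-3)/2}}.$$
Here $\hat x$ maximizes $\log(\prod q_K/\prod q_Q)$, and $H$ is the negative second derivative there.

Every complete subset of $W$ lies in exactly one more clique than it does separators. Apply this to the empty set, to vertices and to edges. With $c_w=\alpha+\nu_w/2$ and a large constant $L$, we obtain for $1-x^2\ge L\delta^2$
$$g(x)=(1-x^2)^\alpha\Big[1-\sum_wc_w\frac{\sigma_w-2xs_{1w}s_{2w}}{1-x^2}+O\Big\{\frac{\delta^3}{1-x^2}+\frac{\delta^4}{(1-x^2)^2}\Big\}\Big].$$
The same counting gives $\hat x=O(\delta^2)$ and $H=2+2\sum\sigma_w+O(\delta^3)$. Also $\log g(\hat x)=-\sum c_w\sigma_w+O(\delta^3)$.

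Up to a factor bounded above and below, $g(x)$ is the integral of $|\Sigma|^\alpha$ over positive definite completions. These form a bounded set, on which $|\Sigma|\le1-x^2$. The region $1-x^2<L\delta^2$ therefore contributes $O(\delta^{2+2\alpha})$ to $\int g$. On the remaining region the odd term integrates to zero.

If $\alpha>0$, then $\int(1-x^2)^{\alpha-1}/\int(1-x^2)^\alpha=1+1/(2\alpha)$. The coefficient of $\sigma_w$ in $\log r_m^P$ is
$$-c_w\{1+1/(2\alpha)\}+c_w+\tfrac12=-\nu_w/(4\alpha),$$
and the remainder is $o(\delta^2)$. If $\alpha=0$, then $\int g=2-\log(1/\delta)\sum\nu_w\sigma_w+O(\delta^2)$, and the other factors contribute $O(\delta^2)$. ∎

### A.9 Proof of Lemma 5

By a linear change of variables, assume that $s=\hat\Sigma(s)=I$. Put $D=\dot s$. Then $\partial\hat\Sigma=D$ and $\|\dot s\|_s=\|D\|$.

Let $V=\mathcal L^\perp$, with orthonormal basis $(V_j)$ and orthogonal projection $\Pi$. Put $T=\sum V_j^2$. Extending the basis to all symmetric matrices gives $T\preceq\frac{p+1}2I\preceq pI$. Hence, for any matrices $B,B_j$,
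$$\sum\|V_jB\|^2\le p\|B\|^2,\qquad\Big\|\sum V_jB_j\Big\|^2\le p\sum\|B_j\|^2. \tag{A.4}$$

Let $X\in V$ have density proportional to $e^{-a\Theta}$ on $I+X\succ0$, where $\Theta(X)=-\log|I+X|$. Put
$$R=(I+X)^{-1},\qquad Z=X^2R=R-I+X,\qquad N=\Pi Z.$$
We write $\lesssim$ for inequalities up to an absolute constant.

*Step 1: tails.* The function $\Theta$ is convex and has its minimum $0$ at the origin. Since $\Theta(X/2)\le\Theta(X)/2$, we have $Ee^{a\Theta/2}\le2^{\dim V}\le 2^{p^2}$. Outside $\Omega=\{\|X\|\le1/3\}$, we have $\Theta\ge1/32$.

As $\operatorname{tr}X=0$, always $\|X\|\le p$. By the arithmetic–geometric mean inequality, $\|R\|_{\rm op}\le e^{1+\Theta}$. For large $C_0$, it follows that $E(\|R\|_{\rm op}^j1_{\Omega^c})\le e^{-a/100}$ for $0\le j\le4$. The complement of $\Omega$ thus contributes $O(a^{-3})$ to each estimate below, and we omit this term. On $\Omega$,
$$\|R\|_{\rm op}\le\tfrac32,\qquad\|Z\|\le\tfrac32\|X^2\|,\qquad\|X^3\|\le\tfrac13\|X^2\|.$$

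*Step 2: curvature.* Differentiating (A.3) twice gives
$$-\partial^2\log h_m=aE\operatorname{tr}(RDRD)-a^2\operatorname{var}\langle R,D\rangle.$$
The Hessian of $a\Theta$ is $Y\mapsto a\operatorname{tr}(RYRY)$. By the Brascamp–Lieb inequality and $D\perp V$,
$$-\partial^2\log h_m\ge aE\inf_{Y\in V}\operatorname{tr}[\{R(D-Y)\}^2]\ge a\|D\|^2E(1+\|X\|)^{-2}\ge\tfrac a2\|D\|^2.$$

*Step 3: moments.* Integration by parts gives, for every matrix polynomial $B(X)$,
$$aE(XB)=E\sum_jV_j\,\partial_{V_j}B+aE(NB). \tag{A.5}$$
Taking traces with $B=X$ gives $aE\|X\|^2\le p^2+\frac a2E\|X\|^2$, so $E\|X\|^2\lesssim p^2/a$.

Put $\mu_4=E\operatorname{tr}X^4=E\|X^2\|^2$. Taking traces with $B=X^3$ and using (A.4) gives $a\mu_4\le3pE\|X\|^2+\frac a2\mu_4$. Finally, $B=I$ gives $EX=EN$. Therefore
$$\mu_4\lesssim p^3/a^2,\qquad\|EX\|\lesssim p^{3/2}/a. \tag{A.6}$$

*Step 4: the gradient.* By (A.3) and $\langle X,D\rangle=0$,
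$$\partial\log h_m=a\operatorname{tr}D+a\langle EZ,D\rangle,\qquad\partial\log\hat h_m=a\operatorname{tr}D+\langle T,D\rangle.$$
It remains to show that $\|aEZ-T\|\lesssim p^3/a$.

We have $Z=X^2-X^3+X^4R$ and $N=\Pi(X^2)-\Pi(X^3R)$. Formula (A.5) with $B=X$, transposed, gives $aEX^2-T=aE(XN)$. Hence
$$aEZ-T=aE\{X\,\Pi(X^2)\}-aEX^3-aE\{X\,\Pi(X^3R)\}+aE(X^4R).$$
The last two terms have norm $\lesssim a\mu_4$, because $\|X\|_{\rm op}\|X^3\|\le\operatorname{tr}X^4$.

To the first two terms apply (A.5), with $B=\Pi(X^2)$ and $B=X^2$. In both cases $\partial_{V_j}B$ is linear in $X$. By (A.4), the first term on the right of (A.5) has norm at most $2p\|EX\|$. The second has norm at most $aE(\|N\|\|X^2\|)\lesssim a\mu_4$. By (A.6),
$$\|aEZ-T\|\lesssim p\|EX\|+a\mu_4\lesssim p^3/a.\qquad ∎$$
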